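# Powers and curvature of Hermitian kernels: a complete classification

Claude

*Autonomous unpublished manuscript*

**Abstract.** Biswas, Keshari and Misra proved that, locally, all positive powers of a kernel $K$ are positive definite if and only if $\partial\bar\partial\log K$ is. We determine all relations between positivity of the powers $K^t$ and positivity of the weighted curvatures $K^t\partial\bar\partial\log K$, by characterizing the pairs of exponent sets that occur. In particular, every closed additive subsemigroup of $(0,\infty)$ is the Wallach set of a kernel on the disc.

## 1. Introduction

A *kernel* on a domain $\Omega\subset\mathbb C^m$ is a Hermitian function $K(z,w)$ that is holomorphic in $(z,\bar w)$. We write $K\succeq0$ if all matrices $(K(z_i,z_j))$ are positive semidefinite. A *metric* is a scalar kernel with $K(z,z)>0$ for all $z$. Near the diagonal, a metric has real powers $K^t$ and a matrix kernel
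$$\kappa=(\partial_i\bar\partial_j\log K)_{i,j=1}^m,$$
which is the negative of its polarized curvature. Following [GM1], define the *Wallach set* and the *generalized Wallach set*
$$W(K)=\{t>0:K^t\succeq0\},\qquad G(K)=\{t\in\mathbb R:K^t\kappa\succeq0\}.$$
Positivity is required near one point of $\Omega$. The choice of point does not matter (Section 2).

### Previous results

* The main theorem of Biswas, Keshari and Misra [BKM] says that $W(K)=(0,\infty)$ if and only if $0\in G(K)$. It is closely related to Calabi's immersion criteria [C, LZ], which also give a global version on simply connected domains.
* Ghara and Misra [GM1, Proposition 2.3] strengthened one direction to
$$W(K)+W(K)\subset G(K).\tag{1}$$
They showed that $1\in W(K)$ does not force $t\in G(K)$ for any $t<2$, and they computed $G(K)$ for the Bergman kernel of the ball.
* For the Bergman kernel of an irreducible bounded symmetric domain, $W(K)$ is the union of a finite set and a half-line; see [FK].
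* For entrywise powers of a finite matrix, Baslingker and Dan [BD] showed that the analogous set can have arbitrarily many interval components.

### The new result

**Theorem 1.** *Let $K$ be a metric on a domain $\Omega\subset\mathbb C^m$ with $\kappa\not\equiv0$. Then $(W,G)=(W(K),G(K))$ is of exactly one of the following types.*

**(A)** *$W=(0,\infty)$ and $G=[-c,\infty)$ for some $c\ge0$.*

**(B)** *$W$ and $G$ are possibly empty subsets of $(0,\infty)$, both closed in $\mathbb R$, and*
$$W+W\subset W\cap G,\qquad W+G\subset G .$$

*In case (A), $K(z,w)=\varphi(z)\overline{\varphi(w)}\,e^{\langle F(z),F(w)\rangle}$ on all of $\Omega\times\Omega$, where $\varphi$ is holomorphic and zero-free and $F$ is a holomorphic map into a Hilbert space.*

*Conversely, every pair of type (A) or (B) equals $(W(e^L),G(e^L))$ for some kernel $L$ on the unit disc $\mathbb D$. The same holds on every bounded domain in $\mathbb C^m$.*

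If $\kappa\equiv0$, then trivially $W=(0,\infty)$ and $G=\mathbb R$.

The direct part contains the theorem of [BKM]. It weakens the hypothesis $0\in G$ to $\inf G\le0$, and its conclusion is global on any domain.

The main new statement is the converse. In the non-infinitely-divisible case, it shows that closedness, the Schur product theorem and (1) are the *only* constraints. To my knowledge, even the possible sets $W(K)$ had not been determined. For example:

* $W$ can be the union of $[2,\infty)$ and a Cantor set in $[1,2]$.
* $W$ can be the semigroup generated by $1$ and $\sqrt2$.
* $G$ can be any closed subset of $\mathbb R$ contained in $(0,\infty)$.

The motivation in [BKM] comes from operator theory. Suppose that $M_z^*$, acting on the space with reproducing kernel $K$, belongs to the Cowen–Douglas class $B_1(\mathbb D)$. Put $K^\ddagger=(1-z\bar w)K$. Then $M_z^*$ is a contraction if and only if $1\in W(K^\ddagger)$. The condition $t\in G(K^\ddagger)$ is the curvature inequality
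$$(K^\ddagger)^t\big(\partial\bar\partial\log K-(1-z\bar w)^{-2}\big)\succeq0.\tag{$2_t$}$$
Inequality $(2_0)$ implies contractivity [BKM]. Contractivity implies $(2_2)$, and [GM2, Section 2] leaves open whether the converse holds.

**Corollary 2.** *Every pair of type (A) or (B) equals $(W(K^\ddagger),G(K^\ddagger))$ for some $M_z^*\in B_1(\mathbb D)$ similar to the backward shift. For a nonempty set $E\subset\mathbb R$, the inequalities $(2_t)$, $t\in E$, together force contractivity if and only if $\inf E\le0$.*

The converse in Theorem 1 is proved in three steps. Section 3 uses tensor powers to construct finite matrices that exclude a given exponent. Sections 4 and 5 interpolate these data by kernels on the disc. Section 6 glues such kernels and applies Baire's theorem.

## 2. The direct part and type (A)

We use the Schur product theorem freely, together with the following standard fact (compare [CS, Lemmas 4.1 and 4.3]).

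*A scalar or matrix kernel on a domain is $\succeq0$ if and only if its matrix of Taylor coefficients at one point $(a,a)$ is positive semidefinite.*

Indeed, derivatives at $a$ are limits of linear combinations of point evaluations. Conversely, by the identity theorem, they span a dense subspace of the dual of the Bergman space of any relatively compact subdomain containing $a$. The kernel defines a continuous form on that dual.

By connectedness, $W(K)$ and $G(K)$ therefore do not depend on the base point. They are also unchanged by biholomorphic changes of variable, and by multiplying $K$ by $f(z)\overline{f(w)}$ with $f$ holomorphic and zero-free.

**The dichotomy.** The sets $W\cup\{0\}$ and $G$ are closed. The inclusions in (B) follow from the Schur product theorem and (1). If $G\subset(0,\infty)$, then (1) shows that $0\notin\overline W$, so the pair is of type (B).

Otherwise $-\sigma\in G$ for some $\sigma\ge0$. Assume $0\in\Omega$ and put $\varphi(z)=K(z,0)/\sqrt{K(0,0)}$. Near $0$,
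$$K=\varphi(z)\overline{\varphi(w)}e^{L},\qquad L=\sum_{|\alpha|,|\beta|\ge1}a_{\alpha\beta}z^\alpha\bar w^\beta .$$
The kernel $A=e^{-\sigma L}\sum_{i,j}z_i\bar w_j\,\partial_i\bar\partial_jL$ is $\succeq0$ and vanishes when $z=0$ or $w=0$. Moreover,
$$\sum|\alpha||\beta|\,a_{\alpha\beta}z^\alpha\bar w^\beta=e^{\sigma L}A .$$

Let $L_n$ be the part of $L$ with $|\alpha|,|\beta|\le n$, so that $L_0=0$. If $L_{n-1}\succeq0$, then $e^{\sigma L_{n-1}}A\succeq0$. This kernel has the same coefficients as $e^{\sigma L}A$ for $|\alpha|,|\beta|\le n$, so $L_n\succeq0$. By induction, $L\succeq0$.

It follows that $W=(0,\infty)$ and $0\in G$, and that $G+(0,\infty)\subset G$. Choose $i$ and a point at which $h(z)=\kappa_{ii}(z,z)>0$. For $t\in G$ we have $K^t\kappa_{ii}\succeq0$, so the logarithm of its diagonal is plurisubharmonic. Thus $th+\partial_i\bar\partial_i\log h\ge0$ at that point. Hence $G$ is bounded below, and the pair is of type (A).

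**The global formula.** Near $0$, write $L=\langle F(z),F(w)\rangle$ with $F$ holomorphic. Since $K\succeq0$ near $0$, it is $\succeq0$ on $\Omega$. So $K=\langle\gamma(z),\gamma(w)\rangle$ with $\gamma$ holomorphic on $\Omega$.

Near $0$ we have $K\succeq\varphi(z)\overline{\varphi(w)}L$, so $\varphi F=C\gamma$ there for some linear contraction $C$. Thus $F=C\gamma/\varphi$ extends to the connected set $\{\varphi\ne0\}$, where the asserted formula persists. In particular,
$$\|F(z)\|^2=\log K(z,z)-\log|\varphi(z)|^2 .$$
Suppose $\varphi(a)=0$, and restrict to a complex line on which $a$ is an isolated zero. Then $\|F\|\to\infty$ at $a$, while $\|F\|^2=O(\log(1/|z-a|))$. The latter bound makes the singularity removable, a contradiction. So $\varphi$ is zero-free.

**Realization of type (A).** For $c=0$ take $K=e^{z\bar w}$. For $c>0$ take $K=(1-z\bar w)^{-2/c}$, for which $K^t\kappa=\frac2c(1-z\bar w)^{-2-2t/c}$.

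It remains to realize type (B).

## 3. Finite matrices

For matrices, $>0$ means positive definite, $\ge0$ means positive semidefinite, and $\circ$ is the entrywise product. For a real symmetric matrix $H$, put
$$E_t=E_t(H)=(e^{tH_{ij}}).$$
Replacing $H_{ij}$ by $H_{ij}-(H_{ii}+H_{jj})/2$ changes each $E_t$ by a congruence. So we may always normalize $H$ to have zero diagonal, and then $E_t\circ I=I$.

Let $H\boxplus H'$ be the matrix with entry $H_{ij}+H'_{kl}$ in position $((i,k),(j,l))$. Then
$$E_t(H\boxplus H')=E_t(H)\otimes E_t(H').$$
This matrix is $>0$ if both factors are. It fails to be $\ge0$ if either factor does, since both occur as principal submatrices.

**Lemma 3.** *Let $H$ have zero diagonal, let $\tau\in\mathbb R$, and let $C,C'\subset\mathbb R$ be compact. Suppose that $E_{\tau-s}\not\ge0$ for all $s\in C$. Then there are $n\geq1$ and a real symmetric matrix $V$ such that $F_t=E_t^{\otimes n}$ satisfies*
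$$F_t\circ V>0\ \ (t\in C),\qquad F_t\circ V\ge-I\ \ (t\in C'),\qquad\lambda_{\min}(F_\tau\circ V)<-\tfrac34 .$$

*Proof.* Let $u$ be the unit vector with equal positive entries. For $s\in C$, choose a real vector $v$ with $v^TE_{\tau-s}v<0$, and put $U=E_{-s}\circ(vv^T+\delta I)$. For small $\delta>0$,
$$E_s\circ U>0,\qquad u^T(E_\tau\circ U)u<0 .$$
By compactness there are matrices $U_1,\dots,U_k$, all satisfying the second inequality, such that for each $t\in C$ at least one $E_t\circ U_j$ is $>0$. Multiply them by a small positive number, so that $I+E_t\circ U_j>0$ for all $j$ and all $t\in C\cup C'\cup\{\tau\}$.

Put $V=\sum_j(I+U_j)^{\otimes n}-I$. Then
$$F_t\circ V=\sum_j(I+E_t\circ U_j)^{\otimes n}-I .$$
For $t\in C\cup C'$, every term of the sum is positive. For $t\in C$, one of them is $>I$. This gives the first two claims.

The numbers $\rho_j=1+u^T(E_\tau\circ U_j)u$ lie in $(0,1)$. The quadratic form of $F_\tau\circ V$ at $u^{\otimes n}$ equals $\sum_j\rho_j^n-1$, which is less than $-3/4$ for large $n$. ∎

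**Lemma 4.** *Let $\Sigma\subset(0,\infty)$ be an additive semigroup that is closed in $\mathbb R$ and contains $[b,\infty)$ for some $b>0$. For every compact $Z\subset\mathbb R\setminus(\Sigma\cup\{0\})$ there is a real symmetric $H$ with zero diagonal such that $E_t>0$ for $t\in\Sigma$ and $E_t\not\ge0$ for $t\in Z$.*

*Proof.* Let $a=\min\Sigma$. The compact set $C=\Sigma\cap[0,2b]$ generates $\Sigma$, so it suffices to check $E_t>0$ on $C$. We prove the lemma for $Z\subset(-\infty,ka]$ by induction on $k$.

For $k=0$, take $H=\begin{pmatrix}0&-1\\-1&0\end{pmatrix}$.

Now let $Z\subset(-\infty,(k+1)a]$. The condition $E_t\not\ge0$ is open in $t$, and finitely many matrices can be combined by $\boxplus$. So we may assume $Z=\{\tau\}$ with $\tau>0$.

The compact set $\tau-C$ lies in $(-\infty,ka]$. It misses $\Sigma\cup\{0\}$ because $\tau\notin\Sigma$. The induction hypothesis gives a matrix $H$ for this set. Apply Lemma 3, put $H'=H^{\boxplus n}$, and define
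$$\widetilde H=\begin{pmatrix}H'&H'\\H'&H'+\varepsilon V\end{pmatrix}.$$
Then $E_t(\widetilde H)$ is congruent to
$$F_t\oplus\big(E_t(H'+\varepsilon V)-F_t\big)=F_t\oplus\big(\varepsilon t\,F_t\circ V+O(\varepsilon^2)\big),$$
with the error uniform on $C\cup\{\tau\}$. For small $\varepsilon>0$, this is $>0$ on $C$ and is not $\ge0$ at $\tau$. Finally, normalize the diagonal of $\widetilde H$. ∎

**From now on, fix a pair $(W,G)$ of type (B).** For $b>0$ put
$$W_b=W\cup[b,\infty),\quad G_b=G\cup[b,\infty),\quad W_b^0=W_b\cap[0,2b],\quad G_b^0=G_b\cap[0,2b].$$
The pair $(W_b,G_b)$ is again of type (B).

Given distinct points $z_1,\dots,z_N\in\mathbb D$ and a kernel $\Phi$, let $J\Phi$ be its *jet matrix*. Its rows and columns are indexed by pairs $(i,\alpha)$ with $0\le\alpha\le2$. Its $((i,\alpha),(j,\beta))$ entry is the coefficient of $x^\alpha\bar y^\beta$ in $\Phi(z_i+x,z_j+y)$.

**Lemma 5.** *Let $\tau>0$ lie outside $W_b$ (respectively, outside $G_b$). There are $N$, real symmetric $N\times N$ matrices $H,V$, and $D>0$ with the following properties. For a kernel $L$ on $\mathbb D$, consider the congruences*
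$$L(z_i+x,z_j+y)\equiv H_{ij}+\delta_{ij}\,x\bar y+V_{ij}(x\bar y)^2+D\delta_{ij}(x\bar y)^3.\tag{3}$$

1. *If (3) holds modulo the ideal $(x^4,\bar y^4)$, then $J(e^{tL})>0$ for $t\in W_b^0$ and $J(e^{tL}\partial\bar\partial L)>0$ for $t\in G_b^0$.*
2. *If (3) holds modulo $(x^3,\bar y^3)$, then $\tau\notin W(e^L)$ (respectively, $\tau\notin G(e^L)$).*

*Proof.* We take $H$ with zero diagonal. Under the hypothesis of part 1, expansion in powers of $x\bar y$ gives
$$J(e^{tL})=E_t\oplus tI\oplus t\big(E_t\circ V+\tfrac t2I\big),$$
$$J(e^{tL}\partial\bar\partial L)=I\oplus\big(4E_t\circ V+tI\big)\oplus\big(9DI+5t\,I\circ V+\tfrac{t^2}2I\big).$$
The blocks $E_t$ and $4E_t\circ V+tI$ are already determined by (3) modulo $(x^3,\bar y^3)$. Once $H$ and $V$ are chosen, a large $D$ makes the last block positive on $G_b^0$.

If $\tau\notin W_b$, take $V=0$, and take $H$ from Lemma 4 with $\Sigma=W_b$ and $Z=\{\tau\}$.

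If $\tau\notin G_b$, put
$$C=G_b^0\cup\big(W_b^0\setminus(\tfrac34\tau,\tfrac54\tau)\big),\qquad C'=W_b^0 .$$
The set $\tau-C$ misses $W_b\cup\{0\}$, because $\tau\notin C$ and $C+W_b\subset G_b$. Apply Lemma 4 with $\Sigma=W_b$ and $Z=\tau-C$, and then apply Lemma 3. Rename $H^{\boxplus n}$ as $H$ and $\frac\tau3V$ as $V$. We obtain $E_t>0$ on $W_b$, and
$$E_t\circ V>0\ \text{ on }C,\qquad E_t\circ V\ge-\tfrac\tau3I\ \text{ on }W_b^0,\qquad\lambda_{\min}(E_\tau\circ V)<-\tfrac\tau4 .$$
For $t\in W_b^0\setminus C$ we have $t/2>3\tau/8>\tau/3$. So all the required blocks are positive, whereas $4E_\tau\circ V+\tau I\not\ge0$. ∎

## 4. Strict positivity on the disc

For $\mu>0$, let $S_\mu=(1-z\bar w)^{-\mu}$. In its reproducing kernel Hilbert space, $\|z^n\|^2=n!/(\mu)_n$. Identify this space with $\ell^2$ through the normalized monomials $e_n$. Multiplication by $z$ becomes the weighted shift
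$$T=T_\mu,\qquad Te_n=\sqrt{\tfrac{n+1}{n+\mu}}\;e_{n+1}.$$
It depends norm continuously on $\mu$. Its weights tend to $1$ locally uniformly in $\mu$. Hence $T$ is a compact perturbation of the unilateral shift, and $\|T^n\|\le C_\rho\rho^n$ for every $\rho>1$, locally uniformly in $\mu$.

Let $\mathcal A$ be the set of scalar kernels defined on a neighbourhood of $\overline{\mathbb D}$. For $\Phi=\sum c_{jk}z^j\bar w^k\in\mathcal A$, put $\Phi[T]=\sum c_{jk}T^jT^{*k}$. With $k_w=S_\mu(\cdot,w)$,
$$\langle\Phi[T]k_w,k_z\rangle=\Phi(z,w)S_\mu(z,w).\tag{4}$$
Thus $\Phi S_\mu\succeq\varepsilon S_\mu$ if and only if $\Phi[T_\mu]\ge\varepsilon I$. We write $\Phi\gg_\mu0$ if this holds for some $\varepsilon>0$. For $\Phi,\Psi\in\mathcal A$, the Schur product theorem gives
$$\Phi\gg_\mu0,\ \Psi\gg_\nu0\ \Rightarrow\ \Phi\Psi\gg_{\mu+\nu}0;\qquad\Phi\gg_\mu0,\ \Psi\succeq1\ \Rightarrow\ \Phi\Psi\gg_\mu0.\tag{5}$$

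We use Quillen's theorem [Q], also proved by Catlin and D'Angelo [CD]: *a real bihomogeneous polynomial in $(\zeta,\bar\zeta)$ that is positive on $\mathbb C^2\setminus\{0\}$ becomes a sum of squared moduli of holomorphic polynomials after multiplication by some power of $\|\zeta\|^2$.*

For distinct $z_1,\dots,z_N\in\mathbb D$, put
$$p(z)=\prod_i(z-z_i),\qquad R=1+z\bar w,\qquad Q_0=p(z)^3\,\overline{p(w)}^3R .$$

**Lemma 6.** *Let $\Phi\in\mathcal A$ satisfy $\Phi(z,z)>0$ on $\overline{\mathbb D}$ and $J(\Phi S_\mu)>0$. Then $e^{MQ_0}\Phi\gg_\mu0$ for all large $M$.*

*Proof. Step 1: $R^n\Phi\gg_\mu0$ for some $n$.* Choose $r>\rho>1$ and $\varepsilon>0$ such that $\Phi$ is defined beyond radius $r$ and $\Phi(z,z)\ge4\varepsilon$ for $|z|\le r$. Choose a Hermitian Taylor polynomial $\Phi_1$ of $\Phi$ with $\Phi_1(z,z)\ge3\varepsilon$ for $|z|\le r$ and $\|(\Phi-\Phi_1)[T]\|<\varepsilon/2$.

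For sufficiently large $d>\deg\Phi_1$, the polynomial $\Phi_2=\Phi_1+(z\bar w/\rho^2)^d$ satisfies
$$\Phi_2(z,z)\ge3\varepsilon\ \ (z\in\mathbb C),\qquad\|(\Phi-\Phi_2)[T]\|<\varepsilon .$$
The homogenization of $\Phi_2-2\varepsilon$ of bidegree $(d,d)$ is positive away from the origin. By Quillen's theorem, $R^n(\Phi_2-2\varepsilon)\succeq0$ for some $n$. Hence
$$R^n\Phi S_\mu\succeq R^n(2\varepsilon+\Phi-\Phi_2)S_\mu\succeq\varepsilon R^nS_\mu\succeq\varepsilon S_\mu .$$

*Step 2.* Put $A_k=(R^k\Phi)[T]$ and $B=p(T)^3$. Then $A_{k+1}=A_k+TA_kT^*$, so $A_k\ge\varepsilon I$ for all $k\ge n$. Also
$$(e^{MQ_0}\Phi)[T]=\sum_{k\ge0}\frac{M^k}{k!}B^kA_kB^{*k}.\tag{6}$$

The operator $B$ is injective and Fredholm of index $-3N$. So $B^*$ has closed range, and $\ker B^*$ is spanned by the $3N$ vectors $\bar\partial^\alpha k_{z_i}$, $0\le\alpha\le2$. By (4) and the hypothesis on jets, the form of $A_0$ is positive definite on $\ker B^*$. This subspace is $T^*$-invariant, so the recursion gives the same for every $A_k$.

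The component of a vector $v$ orthogonal to $\ker B^*$ has norm $O(\|B^*v\|)$. Hence there are $c,C>0$, with $c\le\varepsilon/n!$, such that for all $v$
$$\frac1{k!}\langle A_kv,v\rangle\ge c\|v\|^2-C\|B^*v\|^2\qquad(0\le k<n).$$
Put $v_k=B^{*k}v$. The quadratic form of (6) at $v$ is at least
$$\sum_{k<n}M^k\big(c\|v_k\|^2-C\|v_{k+1}\|^2\big)+cM^n\|v_n\|^2 .$$
For $M\ge C/c$, this is at least $c\|v\|^2$. ∎

## 5. Excluding one exponent

For a kernel $P$ on $\mathbb D$, put
$$K_P=S_1e^P,\qquad\Delta P=(1-z\bar w)^2\,\partial\bar\partial P .$$
Then
$$K_P^t=e^{tP}S_t,\qquad K_P^t\,\partial\bar\partial\log K_P=e^{tP}(1+\Delta P)S_{t+2}.$$
Call $P\in\mathcal A$ *$b$-good* if
$$e^{tP}\gg_t0\quad(t\in W_b^0),\qquad e^{tP}(1+\Delta P)\gg_{t+2}0\quad(t\in G_b^0).\tag{7}$$

Every $t>2b$ is a sum of elements of $[b,2b]\subset W_b^0\cap G_b^0$. By (5), the conditions (7) therefore extend to all of $W_b$ and $G_b$. So a $b$-good kernel is $b'$-good for every $b'\ge b$, and it satisfies $W\subset W(K_P)$ and $G\subset G(K_P)$. Adding a real constant to $P$ preserves (7).

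**Proposition 7.** *If $\tau>0$ lies outside $W_b$ (respectively, $G_b$), there is a $b$-good $P$ with $\tau\notin W(K_P)$ (respectively, $\tau\notin G(K_P)$).*

*Proof.* Take the data of Lemma 5 and any distinct $z_1,\dots,z_N\in\mathbb D$. By Hermite interpolation in each variable, there is a polynomial kernel $P_0$ such that $L=\log S_1+P_0$ satisfies (3) modulo $(x^4,\bar y^4)$.

*Step 1: we may assume that $1+\Delta P_0>0$ on the diagonal of $\overline{\mathbb D}$.* This function equals $1$ on the circle and $(1-|z_i|^2)^2$ at $z_i$. On the diagonal,
$$\Delta\big(p(z)^4\overline{p(w)}^4R\big)=(1-|z|^2)^2|p|^6\big(|4p'|^2+|p+4zp'|^2\big).$$
This is positive at all other points of $\overline{\mathbb D}$. By compactness, it suffices to add a large multiple of $p(z)^4\overline{p(w)}^4R$ to $P_0$. Doing so does not affect (3).

*Step 2: a correction term.* For $1\le i\le N$ and $0\le\alpha\le2$, choose polynomials $g_{i\alpha}$ with
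$$g_{i\alpha}(z_j+x)\equiv\delta_{ij}\int_0^xp(z_i+s)^2s^\alpha\,ds\pmod{x^6}.$$
Then $p^3$ divides $g_{i\alpha}$. Also $g_{i\alpha}'=p^2h_{i\alpha}$, where $h_{i\alpha}(z_j+x)\equiv\delta_{ij}x^\alpha\pmod{x^3}$. For $\lambda>0$, put
$$Q=Q_0+\sum_{i,\alpha}\lambda^{\alpha+1}g_{i\alpha}(z)\overline{g_{i\alpha}(w)} .$$
Then $\partial\bar\partial Q=p(z)^2\overline{p(w)}^2\,\Xi$, where
$$\Xi=\Xi_0+\sum_{i,\alpha}\lambda^{\alpha+1}h_{i\alpha}(z)\overline{h_{i\alpha}(w)},\qquad\Xi_0(z,z)=|3p'|^2+|p+3zp'|^2>0 .$$

Divide the $((i,\alpha),(j,\beta))$ entry of $J(K_{P_0}^t\Xi)$ by $\lambda^{1+(\alpha+\beta)/2}$. This is a diagonal congruence. As $\lambda\to\infty$, the result tends to the diagonal matrix with entries $K_{P_0}(z_i,z_i)^t$, uniformly for $t\in G_b^0$. Fix $\lambda$ so large that $J(K_{P_0}^t\Xi)>0$ for all $t\in G_b^0$.

*Step 3.* By Lemma 5(1) and Steps 1 and 2, Lemma 6 applies to each of the following families.

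| $\Phi$ | $\mu$ | range of $t$ |
|---|---|---|
| $e^{tP_0}$ | $t$ | $W_b^0$ |
| $e^{tP_0}(1+\Delta P_0)$ | $t+2$ | $G_b^0$ |
| $e^{tP_0}\Xi$ | $t$ | $G_b^0$ |

Since $Q\succeq Q_0$, Lemma 6 and (5) give $e^{tMQ}\Phi\gg_\mu0$ for each $t$ and all large $M$. For fixed $M$, this condition is open in $t$ by norm continuity. By (5), it persists when $M$ increases. By compactness, one $M$ works for all three families and all $t$ in their ranges.

Put $P=P_0+MQ$. The first family gives the first condition in (7). The other two give the second, because
$$e^{tP}(1+\Delta P)S_{t+2}=e^{tMQ}e^{tP_0}(1+\Delta P_0)S_{t+2}+M\,p(z)^2\overline{p(w)}^2\,e^{tMQ}e^{tP_0}\Xi\,S_t .$$
Finally, $p(z)^3\overline{p(w)}^3$ divides $Q$. So $\log K_P$ still satisfies (3) modulo $(x^3,\bar y^3)$, and Lemma 5(2) applies. ∎

## 6. Excluding all exponents at once

For $0<r<1$ let $\phi_r(z)=(z-r)/(1-rz)$. As $r\uparrow1$, we have $\phi_r\to-1$ and $\phi_r^{-1}\to1$ locally uniformly on $\mathbb D$. For a disc automorphism $\phi$, write $P^\phi(z,w)=P(\phi(z),\phi(w))$. The identity
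$$\big(1-\phi(z)\overline{\phi(w)}\big)^2=\phi'(z)\overline{\phi'(w)}\,(1-z\bar w)^2$$
has three consequences:

* $\Delta(P^\phi)=(\Delta P)^\phi$.
* $K_{P^\phi}$ and $K_P$ have the same Wallach set and the same generalized Wallach set.
* $\phi(T_\mu)$ is unitarily equivalent to $T_\mu$, through the unitary $f\mapsto(\phi')^{\mu/2}f(\phi)$.

**Lemma 8.** *If $P_1$ and $P_2$ are $b$-good, then so is $P_1+P_2^{\phi_r}$ for all $r$ sufficiently close to $1$.*

*Proof.* After adding real constants, assume $P_1(1,1)=P_2(-1,-1)=0$. We treat the two conditions in (7) together, with $\mu=t$ or $\mu=t+2$. All limits below are norm limits as $r\uparrow1$, uniform for $t$ in the relevant compact set.

Put $T=T_\mu$, $U=\phi_r(T)$, $X=T-I$ and $Y=U+I$. These operators are uniformly bounded, and $\|U^n\|=\|T^n\|$.

*Step 1: every product of one of $X,X^*$ with one of $Y,Y^*$ tends to $0$.* Direct calculation gives
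$$XY=YX=(1-r)(TU-I)\to0 .$$
Next, $Ye_0=(1-r)(1+z)/(1-rz)$, so
$$\|Ye_0\|^2\le\|I+T\|^2(1-r)^2\sum_nr^{2n}\|z^n\|^2\to0 .$$
Here we use $\|z^n\|^2=O(n^{1-\mu_0})=o(n)$, where $\mu_0>0$ is the least value of $\mu$.

Since $Y$ commutes with $T$, we get $Ye_n\to0$ for each $n$. Since $Y$ is lower triangular, also $Y^*e_n\to0$. The commutator $\Gamma=X^*X-XX^*=T^*T-TT^*$ is diagonal, and its entries tend to $0$ uniformly in $\mu$. Therefore $Y\Gamma\to0$ and $Y^*\Gamma\to0$. It follows that
$$\|XY^*\|^2\le\|XY\|^2+\|Y\Gamma Y^*\|\to0,\qquad\|X^*Y\|^2\le\|XY\|^2+\|Y^*\Gamma Y\|\to0 .$$
The remaining products are adjoints of those already treated.

*Step 2.* The kernel to be tested in (7) is $\Phi_r(z,w)=\Theta(z,w;\phi_r(z),\phi_r(w))$, where $\Theta(z,w;u,v)$ is
$$e^{tP_1(z,w)+tP_2(u,v)}\quad\text{or}\quad e^{tP_1(z,w)+tP_2(u,v)}\big(1+\Delta P_1(z,w)+\Delta P_2(u,v)\big).$$
Define self-adjoint operators $A$ and $B$ by
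$$I+A=\Theta(\cdot,\cdot\,;-1,-1)[T],\qquad I+B=\Theta(1,1;\cdot,\cdot)[U].$$
Since $\Delta P_1(1,1)=\Delta P_2(-1,-1)=0$, we have $\Theta(1,1;-1,-1)=1$, and these two restrictions of $\Theta$ are exactly the kernels in (7) for $P_1$ and $P_2$. By compactness and unitary equivalence, there is $\varepsilon\in(0,1)$, independent of $t$ and $r$, with $A,B\ge-(1-\varepsilon)I$.

We claim that
$$\Phi_r[T]=I+A+B+o(1),\qquad AB=o(1).\tag{8}$$
First suppose that $\Theta$ is a polynomial with $\Theta(1,1;-1,-1)=1$. Expand it in powers of $z-1$, $u+1$, $\bar v+1$ and $\bar w-1$. Its monomials become words $X^iY^jY^{*k}X^{*l}$. The nonconstant words in $X,X^*$ alone make up $A$, and those in $Y,Y^*$ alone make up $B$. By Step 1, every word containing both kinds of letters tends to $0$. This proves both parts of (8) for polynomials.

Our $\Theta$ is holomorphic in $(z,\bar w,u,\bar v)$ near the closed polydisc, and $\|U^n\|=\|T^n\|\le C_\rho\rho^n$ for every $\rho>1$. So its Taylor polynomials, adjusted by constants to have the value $1$ at $(1,1;-1,-1)$, approximate all the operators in (8) uniformly in $r$ and $t$. This proves (8).

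Choose an odd $n$ with $2(1-\varepsilon)^n<\frac12$. By (8),
$$(A+B)^n=A^n+B^n+o(1)\ge-\tfrac34I$$
for $r$ near $1$. Thus $I+A+B\ge\big(1-(3/4)^{1/n}\big)I$, and (8) gives $\Phi_r\gg_\mu0$ for $r$ near $1$. ∎

**Proof of the converse in Theorem 1 for type (B).** Call $P$ *good* if it is $b$-good for some $b$. For example, $P=0$ is good. Give the kernels on $\mathbb D$ the topology of locally uniform convergence, and let $\mathcal X$ be the closure of the set of good kernels. Then $\mathcal X$ is a nonempty completely metrizable space. Positivity passes to limits, so
$$W\subset W(K_P),\qquad G\subset G(K_P)\qquad(P\in\mathcal X).\tag{9}$$

Let $\tau\in(0,\infty)\setminus W$. Proposition 7, applied with $b>\tau$, gives a good $\widetilde P$ with $\tau\notin W(K_{\widetilde P})$. Normalize it so that $\widetilde P(-1,-1)=0$. Choose a compact neighbourhood $Z\subset(0,\infty)$ of $\tau$ that misses $W(K_{\widetilde P})$. Let $\mathcal O$ be the set of all kernels $P$ on $\mathbb D$ with
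$$W(K_P)\cap Z=\emptyset .$$
This set is open, because $\{(P,t):K_P^t\succeq0\}$ is closed and $Z$ is compact. It is invariant under addition of real constants and under $P\mapsto P^\phi$.

We show that $\mathcal O\cap\mathcal X$ is dense in $\mathcal X$. Let $P$ be good, and put $P_r=P+\widetilde P^{\phi_r}$. Both $P$ and $\widetilde P$ are $b$-good for large $b$, so $P_r$ is good for $r$ near $1$ by Lemma 8. As $r\uparrow1$,
$$P_r\to P,\qquad(P_r)^{\phi_r^{-1}}\to P(1,1)+\widetilde P\in\mathcal O .$$
Hence $P_r\in\mathcal O$ for $r$ near $1$, which proves density.

The same argument applies to each $\tau\in(0,\infty)\setminus G$, with $G(K_P)$ in place of $W(K_P)$. Countably many of the neighbourhoods $Z$ cover $(0,\infty)\setminus W$, and countably many cover $(0,\infty)\setminus G$. By Baire's theorem, some $P\in\mathcal X$ lies in all the corresponding sets $\mathcal O$. Together with (9), this gives
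$$W(K_P)=W,\qquad G(K_P)\cap(0,\infty)=G .$$
Since $W\ne(0,\infty)$, the curvature of $K_P$ is not identically zero, and Section 2 shows that its pair is of type (B). So $G(K_P)\subset(0,\infty)$, and $G(K_P)=G$.

Finally, if $K$ realizes a pair of either type on $\mathbb D$, then $K(\varepsilon z_1,\varepsilon w_1)$ realizes it on any given bounded domain in $\mathbb C^m$, for small $\varepsilon>0$. ∎

**Proof of Corollary 2.** Let $K_0$ realize the pair on $\mathbb D$, and put $K^\ddagger(z,w)=K_0(\varepsilon z,\varepsilon w)$. This metric has the same pair. As $\varepsilon\to0$, we have $K^\ddagger[T_1]\to K_0(0,0)I$ in norm. So for small $\varepsilon$, the kernel $K=S_1K^\ddagger$ satisfies $cS_1\preceq K\preceq CS_1$ with $c,C>0$. Its space is the Hardy space with an equivalent norm. Hence $M_z^*$ is similar to the backward shift and belongs to $B_1(\mathbb D)$.

Suppose $\inf E\le0$ and $E\subset G(K^\ddagger)$. Then $K^\ddagger$ is not of type (B), so $W(K^\ddagger)=(0,\infty)$ and $M_z^*$ is a contraction.

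Suppose instead that $a=\inf E>0$. The pair $(\emptyset,[a,\infty))$ is of type (B). It gives an operator that satisfies $(2_t)$ for all $t\ge a$ and is not a contraction. ∎

**Remark.** For $m\ge2$, the examples above have curvature of rank at most one. Every possible $W$ also occurs with $\kappa(z,z)$ positive definite everywhere. For $W=(0,\infty)$, take $e^{\langle z,w\rangle}$. A type (B) example on the disc has $\kappa(z,z)\ge0$, since it is a limit of good examples, and $\kappa\not\equiv0$. Restrict it to a small disc on which $\kappa(z,z)>0$, rescale, and multiply by $\exp\sum_{j\ge2}z_j\bar w_j$. The resulting pair is $(W,G\cap W)$. We do not claim a classification of all pairs under this additional nondegeneracy requirement when $m\ge2$.
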